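\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}

\def\P{{\mathbb P}}
\def\kk{{\Bbbk}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\newcommand\ND{\mathrm{ND}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\rank{\operatorname{rank}}
\newcommand\Spec{\operatorname{Spec}}

\begin{document}

\title{Castelnuovo theory for the first non-trivial strand of syzygies under Condition $\ND(\ell)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^{n+e}$ be a variety of codimension $e$ and degree $d$ whose general finite linear section lies on no hypersurface of degree $\ell$. Ahn, Han and Kwak gave upper bounds on the Betti numbers $\beta_{i,\ell}(X)$, which are attained only in the least possible degree $N=\binom{e+\ell}{\ell}$.

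We improve these bounds in every degree $d>N$. For $e\ge3$ the new bounds are sharp in every degree $d\ge 2N-1$. For $d\ge 2N+1$ we characterize the extremal varieties as the divisors on varieties of degree $\lceil (N-1)/\ell\rceil$ with $(\ell+1)$-linear resolution. This extends Castelnuovo's lemma from quadrics to equations of any degree. We also find the sharp bounds for $d$ close to $N$ and the next-to-maximal Betti numbers, which answers a question of Ha, Kwon, Lee and Park.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Green's $K_{p,1}$-theorem \cite{G} shows that the linear syzygies among the quadrics through a variety are governed by its codimension and its degree. This paper concerns the corresponding problem when the first equations have higher degree.

We work over an algebraically closed field $\kk$ of characteristic zero, and varieties are reduced and irreducible. For $X\subset\P^{n+e}$ of dimension $n$ and $R=\kk[x_0,\dots,x_{n+e}]$, put $\beta_{i,j}(X)=\dim\Tor_i^R(R/I_X,\kk)_{i+j}$. Following \cite{AHK}, $X$ satisfies \emph{condition $\ND(\ell)$} if its section by a general linear space $\Lambda$ of dimension $e$ lies on no hypersurface of degree $\ell$ in $\Lambda$. The same then holds for general sections of larger dimension. For a variety, $\ND(1)$ means nondegeneracy. Throughout, $\ell\ge1$ and
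\[
N=\binom{e+\ell}{\ell},\qquad \delta=\Big\lceil\frac{N-1}{\ell}\Big\rceil,\qquad b_i=b_i(e)=\binom{i+\ell-1}{\ell}\binom{e+\ell}{i+\ell}.
\]

For a nondegenerate variety of degree $d$, the following is known about the quadratic strand.
\begin{itemize}
\item (Han--Kwak \cite{HK}, extending Castelnuovo and Fano) One has $\beta_{i,1}\le i\binom{e+1}{i+1}$. Unless $X$ has minimal degree, the bound drops by $\binom e{i-1}$.
\item (Han--Kwak--Lee \cite{HKL}) If $d=e+1+m$, the bound drops by $\min\{m,e+1-i\}\binom e{i-1}$. In particular $\beta_{i,1}\le i\binom e{i+1}$ for $d\ge2e+1$. In large degree the extremal varieties are divisors on varieties of minimal degree.
\end{itemize}
For arbitrary $\ell$, the analogue of the first inequality is available.
\begin{itemize}
\item (Ahn--Han--Kwak \cite[Theorem 1.1]{AHK}) If a closed subscheme $X$ satisfies $\ND(\ell)$, then $\deg X\ge N$ and $\beta_{i,\ell}(X)\le b_i$. Equality for some $1\le i\le e$ holds exactly when $X$ is arithmetically Cohen--Macaulay (ACM) with $(\ell+1)$-linear resolution, and then $\deg X=N$.
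\end{itemize}
Ha, Kwon, Lee and Park \cite{HKLP} reproved this in any characteristic. Next-to-maximal values are known for higher secant varieties \cite{CK}. In \cite{HKLP} it is asked what happens for all varieties with $\ND(\ell)$, and in particular whether $\beta_{e,\ell}$ must vanish when the maximum is missed. More generally, one may ask:
\begin{center}
\emph{How large can $\beta_{i,\ell}(X)$ be for an $\ND(\ell)$-variety of given degree?}
\end{center}
Our first main result answers this from degree $2N-1$ on.

\begin{thm}\label{thmA}
Let $X\subset\P^{n+e}$ be a variety of dimension $n\ge1$, codimension $e\ge2$ and degree $d$ satisfying $\ND(\ell)$.
\begin{itemize}
\item[(a)] For $1\le i\le e$,
\[
\beta_{i,\ell}(X)\le b_i-\Big\lceil\frac{\min\{d-N,\,N-1\}}{\ell}\Big\rceil\binom{e-1}{i-1}.
\]
In particular, if $d\ge2N-1$ then
\begin{equation}\label{main}
\beta_{i,\ell}(X)\le b_i-\delta\binom{e-1}{i-1}.
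\end{equation}
\item[(b)] For all $e\ge3$, $n\ge 1$ and $d\ge2N-1$, some such $X$ attains equality in \eqref{main} for every $i$.
\item[(c)] If $d\ge2N+1$, the following are equivalent:
\begin{itemize}
\item[(i)] equality holds in \eqref{main} for all $1\le i\le e$;
\item[(ii)] equality holds in \eqref{main} for some $1\le i\le e-1$;
\item[(iii)] $X$ lies on an $(n+1)$-dimensional variety of degree $\delta$ whose ideal has an $(\ell+1)$-linear resolution.
\end{itemize}
\end{itemize}
\end{thm}

For $\ell=1$ the two thresholds are Castelnuovo's $2e+1$ and $2e+3$, and the varieties in (iii) are those of minimal degree. For $\ell\ge2$ the role of the rational normal curve is taken by curves in $\P^e$ of degree $\delta$, such as general ones of genus less than $\ell$. The restriction $e\ge3$ in (b) loses little: if $e=2$ and $d\ge 2N-1$, B\'ezout's theorem allows at most one equation of degree $\ell+1$.

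The main tool is a growth inequality for powers of a subspace of a field (Theorem \ref{growth}), which we apply to the generic finite linear section of $X$. It also gives an optimal bound for curves without assuming $\ND(\ell)$ (Corollary \ref{noND}). Bounds without $\ND(\ell)$ for arbitrary prime ideals, doubly exponential in $\ell$, were obtained in \cite{CDS}.

Our second result treats the other end of the range.

\begin{thm}\label{thmB}
Let $X$ be as in Theorem \ref{thmA}, put $m=d-N$, and let $1\le i\le e$.
\begin{itemize}
\item[(a)] One has $\beta_{i,\ell}(X)\le b_i-\min\{m,e+1-i\}\binom e{i-1}$. If $1\le m\le e-i$, equality holds if and only if $X$ is ACM.
\item[(b)] Unless $X$ is ACM with $(\ell+1)$-linear resolution, $\beta_{i,\ell}(X)\le b_i-\binom e{i-1}$.
\item[(c)] For all $e\ge3$, $n\ge1$ and $1\le m\le e$, some ACM variety attains equality in {\rm(a)} for every $i\le e+1-m$. In particular {\rm(b)} is sharp.
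\end{itemize}
\end{thm}

Thus for $e\ge3$ the next-to-maximal value of $\beta_{e,\ell}$ is $\binom{e+\ell-1}{\ell}-e$. It is positive for $\ell\ge2$, so the vanishing asked about in \cite{HKLP} fails. As an illustration, for $e=3$ and $\ell=2$ the sharp bounds are
\begin{center}
\begin{tabular}{l|ccc}
 & $\beta_{1,2}$ & $\beta_{2,2}$ & $\beta_{3,2}$\\ \hline
all $\ND(2)$-varieties \cite{AHK} & 10 & 15 & 6\\
those which are not ACM $3$-linear & 9 & 12 & 3\\
those of any given degree $d\ge19$ & 5 & 5 & 1
\end{tabular}
\end{center}

For $\ell\ge2$ we do not determine the exact maximum when $N+e+1-i<d<2N-1$. In the final section we find it asymptotically for $d-N=o(N)$, and we show that the formula suggested by the quadratic case is false in this range.

\section{Large degree and Syzygies}

\subsection{Linear strands and linear sections: basic properties}

Let $V$ be a finite-dimensional vector space over a field of characteristic zero. For a subspace $J\subset S^{\ell+1}V$ and $i\ge1$, set
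\[
\cK_i(J)=\ker\big(\partial:\wedge^{i-1}V\otimes J\to\wedge^{i-2}V\otimes S^{\ell+2}V\big),\qquad \kappa_i(J)=\dim\cK_i(J),
\]
where $\partial$ is the Koszul differential. This space grows with $J$. If $I$ is a homogeneous ideal with $I_\ell=0$, then $\kappa_i(I_{\ell+1})$ is the Betti number $\beta_{i,\ell}$ of the quotient by $I$.

If $\dim W=e$, the Eagon--Northcott resolution gives $\kappa_i(S^{\ell+1}W)=b_i(e)$. By exactness of the Koszul complex, every $J\subset S^{\ell+1}W$ satisfies
\begin{equation}\label{rank}
\kappa_i(J)=b_i(e)-\rank\big(\wedge^iW\otimes S^\ell W\to\wedge^{i-1}W\otimes (S^{\ell+1}W/J)\big).
\end{equation}
Pascal's rule gives
\begin{equation}\label{pascal}
b_i(r)=b_i(r-1)+\binom{r-1}{i-1}\binom{r+\ell-1}{\ell}\qquad(r\ge1).
\end{equation}

\begin{lemma}\label{one}
Let $0\ne x\in V$, and let $\bar J$ be the image of $J$ in $S^{\ell+1}(V/\langle x\rangle)$. Then
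\[
\kappa_i(J)\le\kappa_i(\bar J)+\binom{\dim V-1}{i-1}\dim(J\cap xS^\ell V).
\]
\end{lemma}
\begin{proof}
Write $V=\langle x\rangle\oplus W$, and write $\alpha\in\cK_i(J)$ as $\alpha_0+x\wedge\alpha_1$ with $\alpha_0\in\wedge^{i-1}W\otimes J$ and $\alpha_1\in\wedge^{i-2}W\otimes J$. The equation $\partial\alpha=0$ gives $x\alpha_1=-\partial\alpha_0$, so $\alpha_0$ determines $\alpha$. If $\alpha$ maps to zero in $\cK_i(\bar J)$, then $\alpha_0\in\wedge^{i-1}W\otimes(J\cap xS^\ell V)$.
\end{proof}

\begin{lemma}\label{flag}
Let $\dim V=e+1$. Let $Q\subset V$ have dimension $s+1\ge2$ and contain some $x\neq0$ with $J\cap xS^\ell V=0$. Let $J_Q$ be the image of $J$ in $S^{\ell+1}(V/Q)$, and let $N+\rho$ be the dimension of the image of $Q\cdot S^\ell V$ in $S^{\ell+1}V/J$. Then
\[
b_i(e)-\kappa_i(J)\ \ge\ \rho\binom{e-s}{i-1}+\big(b_i(e-s)-\kappa_i(J_Q)\big),
\]
and the last term is non-negative.
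\end{lemma}
\begin{proof}
Take a full flag $\langle x\rangle=Q_0\subset\dots\subset Q_s=Q$. Let $J_j$ be the image of $J$ in $S^{\ell+1}(V/Q_j)$, let $c_j$ be its codimension, and put $\Delta_j=b_i(e-j)-\kappa_i(J_j)\ge0$. Then $c_{j-1}\ge c_j$ and $c_0-c_s=\rho$. Lemma \ref{one} gives $\kappa_i(J)\le\kappa_i(J_0)$. The kernel of $J_{j-1}\to J_j$ has dimension $\binom{e-j+\ell}{\ell}-(c_{j-1}-c_j)$, so Lemma \ref{one} and \eqref{pascal} give
\[
\Delta_{j-1}\ge\Delta_j+\binom{e-j}{i-1}(c_{j-1}-c_j).
\]
Now sum over $1\le j\le s$.
\end{proof}

From now on $X$ is as in Theorem \ref{thmA}. Let $\Lambda\cong\P^e$ be cut out by general linear forms $y_1,\dots,y_n$. We write $\Gamma=X\cap\Lambda$, $V=H^0(\cO_\Lambda(1))$ and $S=\bigoplus_t S^tV$. We let $J_X\subset(I_\Gamma)_{\ell+1}$ be the restriction of $(I_X)_{\ell+1}$ to $\Lambda$. The Hilbert function of a subscheme $Y$ is denoted by $H_Y$. The next lemma is standard.

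\begin{lemma}\label{section}
{\rm(a)} One has $\dim J_X=\dim (I_X)_{\ell+1}$ and $\beta_{i,\ell}(X)\le\kappa_i(J_X)\le\beta_{i,\ell}(\Gamma)$.

{\rm(b)} Let $Y\subset\P^{n+e}$ be a variety of dimension at least $n$, and let $\Lambda$ be general. If $I_Y$ restricts onto $I_{Y\cap\Lambda}$, then $Y$ and $Y\cap\Lambda$ have the same Betti numbers.
\end{lemma}
\begin{proof}
(a) The saturated ideal of the section of $X$ by $y_1,\dots,y_{j-1}$ vanishes in degree $\ell$, and $y_j$ is a nonzerodivisor modulo it. So it contains no nonzero multiple of $y_j$ of degree $\ell+1$. Apply Lemma \ref{one} $n$ times.

(b) Let $M$ be a finitely generated graded module, $T$ its largest submodule of finite length, and $y$ a general linear form. Since $y$ is regular on $M/T$, the module $T/yT$ embeds in $M/yM$. So if $M/yM$ has positive depth, then $T=0$ and $y$ is regular on $M$. By descending induction, $y_1,\dots,y_n$ is a regular sequence on $R/I_Y$.
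\end{proof}

We use two properties of $\Gamma$. The first is the uniform position theorem \cite[III.1]{ACGH}: subsets of $\Gamma$ of equal cardinality have equal Hilbert functions. By $\ND(\ell)$, \emph{any $N$ points of $\Gamma$ impose independent conditions on forms of degree $\ell$}.

For the second, take the coefficients of $y_1,\dots,y_n$ to be indeterminates, generating a field $K$ over $\kk$. We then call $\Lambda$ and $\Gamma$ \emph{generic}. Ranks of matrices are the same for the generic and for a general $\Lambda$, so the Hilbert function of $\Gamma$ is unchanged and Lemma \ref{section}(a) still holds. Now $\Gamma=\Spec L$ for a field extension $L/K$ of degree $d$.

The tuples $(p,q,y_1,\dots,y_n)$, with $p\ne q$ points of $X$ at which all $y_j$ vanish, form a vector bundle over the complement of the diagonal in $X\times X$. This bundle is irreducible, so the Galois group acts doubly transitively on the geometric points of $\Gamma$. Hence \emph{no field lies strictly between $K$ and $L$}.

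For subspaces $E,F\subset L$, let $EF$ be the span of all products. Dividing by a fixed linear form, we regard $V$ as a subspace of $L$. Then $\dim V^t=H_\Gamma(t)$, and in particular $\dim V^\ell=N$. Since $I_\Gamma$ is prime, $J_X\cap xS^\ell V=0$ for every $x\ne0$ in $V$.

\subsection{Growth of the powers of a subspace}

Lev \cite{Lev} proved that $(|kA|-1)/k$ is nondecreasing in $k$ for a finite set $A$ of integers, and the analogue modulo a prime was studied in \cite{GKR}. We need an inequality of this shape for subspaces of a field. The proof combines two familiar ideas: differentiation along a family of general lines, as in the Grauert--M\"ulich theorem, and stabilizer subfields, as in the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}.

\begin{lemma}\label{lift}
Let $\Phi_a:E\to E'$ be linear maps between finite-dimensional spaces over an infinite field $K$, depending linearly on a vector $a$. Suppose that $\Phi_a$ has the largest rank in this family, and let $u\in\ker\Phi_a$. For any $a'$ there is $u(s)\in E[[s]]$ with $u(0)=u$ and $(\Phi_a+s\Phi_{a'})u(s)=0$.
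\end{lemma}
\begin{proof}
The rank of $\Phi_a+s\Phi_{a'}$ over $K(s)$ equals its rank at $s=0$. So the nonzero entries of its Smith normal form over $K[[s]]$ are units.
\end{proof}

\begin{thm}[Growth inequality]\label{growth}
Let $L/K$ be a field extension in characteristic zero such that every intermediate field of finite degree over $K$ equals $K$ or $L$. Let $V\subset L$ be a subspace with $2\le\dim V<\infty$. Then there is a two-dimensional subspace $P\subset V$ such that
\[
\ell\,\big(\dim PV^\ell-\dim V^\ell\big)\ \ge\ \min\big\{\dim V^\ell-1,\ [L:K]-\dim V^\ell\big\}.
\]
\end{thm}
\begin{proof}
Put $U=V^\ell$ and $\nu=\dim U$. For $x,z\in V$ consider
\[
\Phi_{x,z}:U^{\oplus(\ell+1)}\to(VU)^{\oplus\ell},\qquad (u_0,\dots,u_\ell)\mapsto(zu_{j-1}-xu_j)_{1\le j\le\ell}.
\]
Choose independent $x,z$ for which the rank is largest. Put $P=\langle x,z\rangle$ and $\rho=\dim PU-\nu$.

The kernel of $\Phi_{x,z}$ consists of the tuples $u_j=fx^{\ell-j}z^j$ with $f$ in
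\[
F=\{f\in L: fP^\ell\subset U\}.
\]
The image lies in $(PU)^{\oplus\ell}$, so
\begin{equation}\label{F}
\dim F\ge(\ell+1)\nu-\ell(\nu+\rho)=\nu-\ell\rho.
\end{equation}
With $t=z/x$ we have $P^\ell U=x^\ell(U+tU+\dots+t^\ell U)$, and each $t^jU$ has dimension $\rho$ modulo $t^{j-1}U$. Hence
\begin{equation}\label{PU}
\dim P^\ell U\le\nu+\ell\rho.
\end{equation}

We claim that $F\cdot P^\ell U\subset P^\ell U$. Let $f\in F$ and $v,w\in V$, and put $x_s=x+sv$ and $z_s=z+sw$. By Lemma \ref{lift}, the kernel element given by $f$ extends to series $u_j(s)\in U[[s]]$ with $z_su_{j-1}(s)=x_su_j(s)$. Since $x_s$ is a unit of $L[[s]]$, we can write $u_j(s)=f_s\,x_s^{\ell-j}z_s^j$ with $f_s\in L[[s]]$ and $f_0=f$. Therefore
\[
\sum_{j=0}^\ell(-1)^j\binom\ell j z^{\ell-j}x^j\,u_j(s)=f_s\,(zx_s-xz_s)^\ell=s^\ell f_s\,(zv-xw)^\ell .
\]
All coefficients of the left side lie in $P^\ell U$. The coefficient of $s^\ell$ gives $f\,(zv-xw)^\ell\in P^\ell U$. As $v$ and $w$ vary, $zv-xw$ runs through all of $PV$. In characteristic zero the $\ell$-th powers of these elements span $(PV)^\ell=P^\ell U$. This proves the claim.

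The set $\{a\in L:aP^\ell U\subset P^\ell U\}$ is a finite-dimensional $K$-subalgebra of $L$, hence a field, and it contains $F$. If it equals $K$, then $\dim F\le1$, and \eqref{F} gives $\ell\rho\ge\nu-1$. If it equals $L$, then $P^\ell U=L$, and \eqref{PU} gives $\ell\rho\ge[L:K]-\nu$.
\end{proof}

\begin{corollary}[A bound without condition $\ND(\ell)$]\label{noND}
Let $Y\subset\P^e$ be a variety of positive dimension with $(I_Y)_\ell=0$. Then
\[
\beta_{i,\ell}(Y)\le b_i-\delta\binom{e-1}{i-1}\quad(i\ge1),\qquad H_Y(t)\ge N+(t-\ell)\delta\quad(t\ge\ell).
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{growth} to $\kk(Y)/\kk$ and the space of linear forms. The first inequality follows from Lemma \ref{flag} with $Q=P$. With $t$ in place of $\ell$, the theorem also gives $H_Y(t+1)-H_Y(t)\ge(H_Y(t)-1)/t$. If $H_Y(t)\ge N+(t-\ell)\delta$, the right side exceeds $\delta-1$, because $N-1>\ell(\delta-1)$. The second inequality follows by induction on $t$.
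\end{proof}

By Lemma \ref{curves} below, both bounds are attained by smooth curves for every $e\ge3$ and every $\ell$.

\subsection{$\ell$-minimal curves and examples}

\begin{definition}
A one-dimensional subscheme $C\subset\P^e$ is \emph{$\ell$-minimal} if it has degree $\delta$ and $I_C$ has an $(\ell+1)$-linear resolution. The latter means that $(I_C)_\ell=0$ and $I_C$ is $(\ell+1)$-regular.
\end{definition}

\begin{lemma}\label{curves}
{\rm(a)} If $C$ is $\ell$-minimal, then $H_C(t)=h^0(\cO_C(t))=N+(t-\ell)\delta$ for $t\ge\ell$, and $\beta_{i,\ell}(C)=b_i-\delta\binom{e-1}{i-1}$.

{\rm(b)} For $e\ge3$ there is a smooth irreducible $\ell$-minimal curve of genus $g=\ell\delta-N+1$.
\end{lemma}
\begin{proof}
(a) By regularity, $H_C(t)=h^0(\cO_C(t))=\chi(\cO_C(t))$ for $t\ge\ell$, and $H_C(\ell)=N$. Consequently
\begin{align*}
(1-T)^{e+1}\sum_tH_C(t)T^t&=(1-T)^e\sum_{j\le\ell}\binom{e+j-1}{j}T^j+\delta\,T^{\ell+1}(1-T)^{e-1}\\
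&=1+\sum_{i\ge1}(-1)^i\Big(b_i-\delta\binom{e-1}{i-1}\Big)T^{\ell+i}.
\end{align*}
The resolution is linear, so this determines the Betti numbers.

(b) We have $0\le g\le\ell-1$. For $e\ge3$,
\[
N-1=\sum_{j=1}^\ell\binom{e+j-1}{j}\ge\sum_{j=1}^\ell(e+2j-2)=\ell(e+\ell-1),
\]
so $\delta\ge e+g$. Ballico and Ellia \cite{BE} proved that for $e\ge3$, a general nonspecial curve $C\subset\P^e$ of genus $g$ and degree at least $e+g$ has maximal rank: every map $H^0(\cO_{\P^e}(t))\to H^0(\cO_C(t))$ is injective or surjective. Take such a curve of degree $\delta$. For $t=\ell$ both spaces have dimension $N$, so the map is bijective. Also $H^1(\cO_C(\ell-1))=0$, since $g=0$ when $\ell=1$. Hence $C$ is $\ell$-minimal.
\end{proof}

All our examples lie on cones over these curves.

\begin{proposition}\label{examples}
Let $e\ge3$, $n\ge1$ and $m\ge0$. There is an $\ND(\ell)$-variety $X\subset\P^{n+e}$ of dimension $n$ and degree $d=N+m$ with the following properties.
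\begin{itemize}
\item[(a)] $\beta_{i,\ell}(X)\ge b_i-\delta\binom{e-1}{i-1}$ for all $i$.
\item[(b)] If $m\le\delta$, then $X$ is ACM and $\beta_{i,\ell}(X)\ge b_i-m\binom e{i-1}$ for all $i$.
\end{itemize}
\end{proposition}
\begin{proof}
Taking cones, we may assume $n=1$. Let $C\subset\P^e$ be as in Lemma \ref{curves}(b), and let $Z$ consist of $d-\delta$ general points of $C$. We have $d-\delta\ge(\ell-1)\delta+1-g>g$, and so $d>2g$. Hence $\cL=\cO_C(1)\otimes\cO_C(Z)$ is a general line bundle of degree $d$, and it is base point free.

Let $\sigma$ be the section of $\cO_C(Z)$ defining $Z$, and choose $\phi\in H^0(\cL)$ vanishing at no point of $Z$. The morphism
\[
(y:x_0:\dots:x_e)=(\phi:\sigma x_0:\dots:\sigma x_e):\ C\to\P^{e+1}
\]
is birational onto a curve $X$ of degree $d$ on the cone over $C$. Projection from the vertex identifies a general hyperplane section of $X$ with a divisor $\Gamma\in|\cL|$ on $C\subset\P^e$.

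The bundle $\cO_C(\ell)\otimes\cL^{-1}$ is general of degree $g-1-m$, so it has no sections. As $(I_C)_\ell=0$, the curve $X$ satisfies $\ND(\ell)$. Since $I_X\supset I_C$, Lemma \ref{curves}(a) gives (a).

Now let $m\le\delta$. Then $\cO_C(\ell+1)\otimes\cL^{-1}$ is general of degree at least $g-1$, so its $H^1$ vanishes. Thus $H_\Gamma(t)=\binom{e+t}{t}$ for $t\le\ell$, and $H_\Gamma(t)=d$ for $t>\ell$.

The formula for $N-1$ above shows that $\delta\le\binom{e+\ell-1}{\ell}$, so $\binom{e+\ell-1}{\ell-1}\le|Z|\le N$. By generality, $H_Z(j)=\binom{e+j}j$ for $j<\ell$, and $H_Z(j)=d-\delta$ for $j\ge\ell$. If $0\ne f\in(I_Z)_j$, then $j\ge \ell$. So $\phi f/\sigma\in H^0(\cO_C(j+1))$ is the restriction of a form $f'$, and $yf-f'\in I_X$. Filtering the coordinate ring of $X$ by the degree in $y$, we get
\[
H_X(t)\le H_C(t)+\sum_{j<t}H_Z(j)=\sum_{j\le t}H_\Gamma(j),
\]
where the equality follows by comparing first differences.

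The reverse inequality always holds, and equality for all $t$ means that $X$ is ACM. Its Artinian reduction has dimension $m$ in degree $\ell+1$, so \eqref{rank} gives (b).
\end{proof}

\subsection{Sharp upper bounds in large degree}

\begin{proof}[Proof of Theorem \ref{thmA} (a) and (b)]
Take $\Lambda$ generic, and choose $P\subset V$ by Theorem \ref{growth}. Apply Lemma \ref{flag} with $J=J_X$ and $Q=P$. Since $S^{\ell+1}V/J_X$ maps onto $V^{\ell+1}$, the integer $\rho$ of that lemma satisfies
\begin{equation}\label{rho}
\rho\ \ge\ \dim PV^\ell-N\ \ge\ \frac{\min\{N-1,\,d-N\}}{\ell}.
\end{equation}
Together with Lemma \ref{section}(a), this proves (a). Part (b) follows from (a) and Proposition \ref{examples}(a).
\end{proof}

For the extremal case we first treat finite sets. We use two known results.
\begin{itemize}
\item (Castelnuovo's lemma \cite[III.2]{ACGH}) If at least $2r+3$ points of $\P^r$ in linearly general position impose at most $2r+1$ conditions on quadrics, they lie on a rational normal curve.
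\item (Bayer--Stillman \cite[Theorem 1.10]{BS}) Let $\mathfrak c\subset S$ be generated in degrees at most $k$, and let $x,z$ be linear forms. If $(\mathfrak c:x)_k=\mathfrak c_k$, $((\mathfrak c,x):z)_k=(\mathfrak c,x)_k$ and $(\mathfrak c,x,z)_k=S_k$, then $\mathfrak c$ is $k$-regular.
\end{itemize}

\begin{proposition}[Castelnuovo's lemma in degree $\ell+1$]\label{cast}
Let $\Gamma\subset\P^e$ be a set of $d\ge2N+1$ points, any $N$ of which impose independent conditions on forms of degree $\ell$. Suppose that $H_\Gamma(\ell+1)=N+\delta$, and that $(I_\Gamma,x,z)_{\ell+1}=S_{\ell+1}$ for general linear forms $x,z$. Then the ideal $\mathfrak c$ generated by $(I_\Gamma)_{\ell+1}$ is the saturated ideal of an $\ell$-minimal subscheme.
\end{proposition}
\begin{proof}
Put $A=S/(I_\Gamma,x)$ and $h_t=\dim A_t=H_\Gamma(t)-H_\Gamma(t-1)$. Multiplication by $z$ maps $A_t$ onto $A_{t+1}$ for $t\ge\ell$. So $\delta=h_{\ell+1}\ge h_{\ell+2}\ge\cdots$.

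(i) Suppose $h_{\ell+2}=\delta$. Then $z:A_{\ell+1}\to A_{\ell+2}$ is injective, and $x$ is a nonzerodivisor modulo $I_\Gamma$. Since $\mathfrak c\subset I_\Gamma$ with equality in degree $\ell+1$, the Bayer--Stillman conditions hold with $k=\ell+1$. So $\mathfrak c$ is $(\ell+1)$-regular, and it agrees with its saturation in degrees greater than $\ell$. The saturation lies in $I_\Gamma$, which vanishes in degree $\ell$. Thus $\mathfrak c$ is saturated.

The scheme defined by $\mathfrak c$ has dimension at most one, because it misses $\{x=z=0\}$. By regularity, its Hilbert polynomial takes the values $N$ and $N+\delta$ at $\ell$ and $\ell+1$. So it is $\ell$-minimal.

(ii) Suppose $h_{\ell+2}<\delta$. Then
\[
H_\Gamma(2\ell)\le N+\delta+(\ell-1)(\delta-1)=N+1+\ell(\delta-1)\le 2N-1.
\]
The Veronese image $v_\ell(\Gamma)\subset\P^{N-1}$ is in linearly general position and imposes $H_\Gamma(2\ell)$ conditions on quadrics. By Castelnuovo's lemma it lies on a rational normal curve. As $d>2(N-1)$, every quadric through $v_\ell(\Gamma)$ contains this curve. The Veronese variety is cut out by quadrics, so the curve is $v_\ell(C)$ for a smooth rational curve $C\supset\Gamma$.

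Now $\ell\deg C=N-1$, so $\deg C=\delta$. Moreover $S_\ell\to H^0(\cO_C(\ell))$ is bijective and $H^1(\cO_C(\ell-1))=0$. Hence $C$ is $\ell$-minimal. Finally $H_C(\ell+1)=H_\Gamma(\ell+1)$, which gives $I_C=\mathfrak c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} (c)]
(i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii): In the proof of (a) we must have $\rho=\delta$ and $\kappa_i(J_P)=b_i(e-1)$, where $J_P$ is the image of $J_X$ in $S^{\ell+1}W$ and $W=V/P$. Thus
\[
\cK_i(S^{\ell+1}W)\subset\wedge^{i-1}W\otimes J_P.
\]
The left side is nonzero since $i\le e-1$. Its contractions with $\wedge^{i-1}W^*$ span a nonzero $GL(W)$-submodule of the irreducible module $S^{\ell+1}W$. Hence $J_P=S^{\ell+1}W$.

It follows that $J_X$ has codimension $N+\delta$ in $S^{\ell+1}V$. On the other hand $H_\Gamma(\ell+1)\ge N+\delta$ by \eqref{rho}. Therefore
\[
J_X=(I_\Gamma)_{\ell+1},\qquad H_\Gamma(\ell+1)=N+\delta,\qquad (I_\Gamma,P)_{\ell+1}=S_{\ell+1}.
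\]
These rank conditions also hold for general $\Lambda$ and $P$ defined over $\kk$, which we use from now on. By Proposition \ref{cast}, $J_X$ generates the ideal of an $\ell$-minimal subscheme $C\subset\Lambda$.

Let $B$ be the scheme defined by $(I_X)_{\ell+1}$, so that $B\cap\Lambda=C$. Let $Y$ be a reduced irreducible component of $B$ containing $X$. If $Y=X$, then the points of $\Gamma$ are isolated points of $C$, and $h^0(\cO_C(\ell))\ge d>N$. This contradicts Lemma \ref{curves}(a). As $\dim C=1$, we conclude that $\dim Y=n+1$.

By Bertini's theorem, $C'=Y\cap\Lambda$ is an integral curve. It contains $\Gamma$, so $(I_{C'})_\ell=0$, and Corollary \ref{noND} gives $H_{C'}\ge H_C$. Hence the inclusions $I_C\subset I_Y|_\Lambda\subset I_{C'}$ are equalities. So $\deg Y=\delta$, and $Y$ has the same Betti numbers as $C$ by Lemma \ref{section}(b).

(iii) $\Rightarrow$ (i): Let $Y$ be the given variety. Its general linear sections are $(\ell+1)$-regular, so at each hyperplane section the ideal restricts surjectively in degrees at least $\ell+1$. The sections of positive dimension contain sections of $X$, so they have no equations of degree $\ell$. Thus $I_Y$ restricts onto $I_{Y\cap\Lambda}$, and $Y\cap\Lambda$ is $\ell$-minimal. By Lemmas \ref{section}(b) and \ref{curves}(a),
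\[
\beta_{i,\ell}(X)\ge\beta_{i,\ell}(Y)=b_i-\delta\binom{e-1}{i-1}.
\]
Part (a) gives the reverse inequality.
\end{proof}

\section{Small degree and Syzygies}

\subsection{Degrees close to $N$}

For $\ell=1$, the next statement is the theorem of Green and Lazarsfeld \cite{GL} on at most $2e+1$ points in linearly general position. The proof adapts the argument of Green's vanishing theorem \cite{G}.

\begin{proposition}\label{points}
Let $\Gamma\subset\P^e$ be a set of $N+m$ points, $0\le m\le e$, any $N$ of which impose independent conditions on forms of degree $\ell$. Then
\[
\beta_{i,\ell}(\Gamma)=b_i-m\binom e{i-1}\qquad(1\le i\le e+1-m),
\]
and $\beta_{i,j}(\Gamma)=0$ for $i\le e-m$ and $j>\ell$.
\end{proposition}
\begin{proof}
Write $V=\langle x\rangle\oplus W$, with $x$ vanishing at no point of $\Gamma$. Represent each point by $p\in V^*$ with $x(p)=1$. Then $p=\xi+\bar p$, where $\xi$ is a fixed vector and $\bar p\in W^*=x^\perp$. Let
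\[
D=\Big\{c\in\kk^\Gamma:\sum_pc_pG(p)=0\text{ for all }G\in S^\ell V\Big\}.
\]
This space has dimension $m$, and by hypothesis a nonzero element of $D$ has fewer than $m$ zero coordinates. For $A=S/(I_\Gamma,x)$, evaluation embeds $A_{\ell+1}$ in $D^*$. We claim that the Koszul map
\[
\mu_i:\wedge^iW\otimes S^\ell W\to\wedge^{i-1}W\otimes D^*
\]
is onto for $i\le e+1-m$. We may assume $m\ge1$.

The image does not change if $S^\ell W$ is replaced by $S^\ell V$. So if $(\alpha_p)\in\wedge^{i-1}W^*\otimes D$ annihilates the image, then $(\bar p\wedge\alpha_p)\in\wedge^iW^*\otimes D$. Hence the elements
\[
\eta_p=p\wedge\alpha_p=\xi\wedge\alpha_p+\bar p\wedge\alpha_p
\]
form an element of $\wedge^iV^*\otimes D$. Take any $q=e+1-i$ distinct points $p_1,\dots,p_q$ of $\Gamma$. Then
\[
(p_1\wedge\dots\wedge p_q\wedge\eta_p)_{p\in\Gamma}\in\wedge^{e+1}V^*\otimes D\cong D
\]
vanishes at $p_1,\dots,p_q$. Since $q\ge m$, it is zero. As $\Gamma$ spans $V^*$, we get $\eta_p=0$, and so $\alpha_p=0$, for all $p$. This proves the claim.

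The case $i=1$ gives $A_{\ell+1}=D^*$. Since $\dim A=N+m$, also $A_{\ell+2}=0$. The formula now follows from \eqref{rank}. The vanishing follows because $\beta_{i,\ell+1}(\Gamma)$ is the dimension of the cokernel of $\mu_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} (a) and (c)]
Take $\Lambda$ general, and let $\Gamma'\subset\Gamma$ consist of $N+\min\{m,e+1-i\}$ points. Then
\[
\beta_{i,\ell}(X)\le\kappa_i(J_X)\le\beta_{i,\ell}(\Gamma)\le\beta_{i,\ell}(\Gamma'),
\]
and Proposition \ref{points} gives the inequality in (a). Part (c) follows from it and Proposition \ref{examples}(b), as $\delta\ge e$.

Let $1\le m\le e-i$, so that $\Gamma'=\Gamma$. If $X$ is ACM, it has the Betti numbers of $\Gamma$, and equality holds. For the converse we argue as in \cite[Section 3]{HKLP}. Put $T_j=\cK_j((I_\Gamma)_{\ell+1})$. Equality means that $T_i\subset\wedge^{i-1}V\otimes J_X$.

By Proposition \ref{points}, the minimal resolution of $S/I_\Gamma$ has $F_j=T_j\otimes S(-\ell-j)$ for $1\le j\le i$. Its linear differentials are given by the contractions $V^*\otimes T_{j+1}\to T_j$. These are onto for $j<i$. Indeed, otherwise the dual of $F_{j+1}\to F_j$ would kill a minimal generator of $F_j^*$, while the dual complex is minimal and is exact at $F_j^*$ for $j<e$.

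Contracting repeatedly gives $T_1\subset J_X$. Since $T_1$ generates $I_\Gamma$, the ideal $I_X$ restricts onto $I_\Gamma$. So $X$ is ACM by Lemma \ref{section}(b).
\end{proof}

\subsection{Next-to-maximal Betti numbers}

For $\ell\ge2$, a variety with $\ND(\ell)$ and degree $N$ need not be ACM; see \cite[Section 4]{AHK}. This case is not covered by Theorem \ref{thmB}(a), and we return to the generic section to treat it.

\begin{proof}[Proof of Theorem \ref{thmB} (b)]
By (a) we may assume $d=N$. Then $I_\Gamma$ has an $(\ell+1)$-linear resolution. If $J_X=(I_\Gamma)_{\ell+1}$, then $X$ is ACM with such a resolution by Lemma \ref{section}(b). So assume that $J_X$ is smaller, and take $\Lambda$ generic. Choose a functional $\psi$ on $S^{\ell+1}V$ which vanishes on $J_X$ but not on $(I_\Gamma)_{\ell+1}$.

Write $\bar G\in L$ for the value of a form $G$, and $\Tr$ for the trace of $L/K$. Evaluation $S^\ell V\to L$ is bijective, so there is a linear map $c:V\to L$ with
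\[
\psi(vG)=\Tr(c(v)\bar G)\qquad(v\in V,\ G\in S^\ell V).
\]
Define $\Omega_x:V\to L$ by $\Omega_x(w)=xc(w)-wc(x)$, and choose $x\ne0$ for which its rank is largest. On $S^{\ell+1}V$ put
\[
\psi_x(G')=\psi(G')-\Tr\big(c(x)\bar G'/x\big),\qquad\text{so that}\qquad \psi_x(wG)=\Tr\big(\Omega_x(w)\bar G/x\big).
\]
The functional $\psi_x$ agrees with $\psi$ on $(I_\Gamma)_{\ell+1}$. Hence it is nonzero and vanishes on $J_X+xS^\ell V$. In particular $M=\Omega_x(V)$ is nonzero. Also $\dim M\le e<d$, so $M\neq L$.

We claim that $\ker\Omega_x=\langle x\rangle$. Let $\Omega_x(w)=0$ and $\lambda=w/x$, so that $c(w)=\lambda c(x)$. For $v\in V$, the coefficient of $s$ in Lemma \ref{lift} shows that $\Omega_v(w)\in M$. But $\Omega_v(w)=-\lambda\Omega_x(v)$. Thus $\lambda M\subset M$. The stabilizer of $M$ is an intermediate field other than $L$, so $\lambda\in K$, as claimed.

Let $W=V/\langle x\rangle$, and let $\bar J$ be the image of $J_X$ in $S^{\ell+1}W$. Then $\psi_x$ is a functional on $S^{\ell+1}W/\bar J$, and by the claim it induces a surjection $S^\ell W\to W^*$. The map in \eqref{rank}, followed by $\psi_x$, factors as
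\[
\wedge^iW\otimes S^\ell W\twoheadrightarrow\wedge^iW\otimes W^*\twoheadrightarrow\wedge^{i-1}W\qquad(1\le i\le e).
\]
So its rank is at least $\binom e{i-1}$. Lemmas \ref{one} and \ref{section}(a) now give $\beta_{i,\ell}(X)\le\kappa_i(\bar J)\le b_i-\binom e{i-1}$.
\end{proof}

\section{Comments and Further Questions}

\noindent\textsf{I. Irreducibility.} The theorem of \cite{AHK} applies to all closed subschemes. In that generality, a large degree cannot improve it by more than $\binom{e-1}{i-1}$.

\begin{example}[Schemes of arbitrarily large degree]
In the list of monomials of degree $\ell+1$ in $x_0,\dots,x_{e-1}$, replace $x_{e-1}^{\ell+1}$ by $x_{e-1}^t$ with $t\ge\ell+2$. The resulting ideal defines an ACM scheme with $\ND(\ell)$ and degree $N+t-\ell-1$. By \eqref{rank}, it has $\beta_{i,\ell}=b_i-\binom{e-1}{i-1}$ for every $t$. A distraction of the ideal gives a reduced example.
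\end{example}

\noindent\textsf{II. The intermediate degrees.} For $e\ge3$, let $b_i-\Delta_i(m)$ be the maximum of $\beta_{i,\ell}$ over all $\ND(\ell)$-varieties of positive dimension, codimension $e$ and degree $N+m$. We have shown that
\[
\Delta_i(m)=m\binom e{i-1}\quad(m\le e+1-i),\qquad \Delta_i(m)=\delta\binom{e-1}{i-1}\quad(m\ge N-1).
\]
By Proposition \ref{examples}, $\Delta_i(m)$ never exceeds the smaller of these two expressions. So Theorem \ref{thmA}(a) determines $\Delta_1(m)$ within a factor $\ell$ in every degree. For $\ell=1$, Theorem \ref{thmB}(a) shows that $\Delta_i(m)$ is always equal to the smaller expression. For $\ell=2$ this is false.

\begin{example}[A Pfaffian curve]
The $6\times6$ Pfaffians of a general skew-symmetric $7\times7$ matrix of linear forms on $\P^4$ are seven cubics. They define a smooth ACM curve of degree $14$ on no quadric. Here $e=3$, $\ell=2$, $b_1=N=10$, $m=4$ and $\delta=5$. Thus $\Delta_1(4)\le3<\min\{m,\delta\}$.
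\end{example}

The first expression nevertheless stays asymptotically correct far beyond $m=e$. To see this we use Pl\"unnecke's inequality for subspaces \cite{Lec}, and we include a proof by the method of Petridis \cite{Pet}.

\begin{proposition}\label{middle}
Let $X$ be as in Theorem \ref{thmA}, with $\ell\ge2$ and $d=N+m$. For $1\le s\le e$,
\[
\beta_{i,\ell}(X)\le b_i-m\bigg(1-\Big(m\Big/\binom{s+\ell}{\ell}\Big)^{1/(\ell-1)}\bigg)\binom{e-s}{i-1}.
\]
Consequently, if $i$ and $\ell$ are fixed, $e\to\infty$ and $m=o(N)$, then $\Delta_i(m)=(1+o(1))\,m\binom e{i-1}$.
\end{proposition}
\begin{proof}
Take $\Lambda$ generic and $Q\subset V$ of dimension $s+1$. Let $E=(QV^\ell)^\perp\subset L$ with respect to the trace form, and put $u=\dim E$. Then $\dim QV^\ell=N+m-u$. Also $QE\subset(V^\ell)^\perp$, so $\dim QE\le m$. By Lemmas \ref{flag} and \ref{section}(a), it suffices to prove $\binom{s+\ell}{\ell}u^{\ell-1}\le m^\ell$. We may assume $u>0$.

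Choose a nonzero subspace $E_0\subset E$ minimizing $\alpha=\dim QE_0/\dim E_0$. Then $\alpha\le m/u$. We show by induction on $\dim M$ that $\dim MQE_0\le\alpha\dim ME_0$ for every subspace $M\subset L$. Write $M=M'\oplus\langle a\rangle$ and $E_1=\{f\in E_0:af\in M'E_0\}$. Since $aQE_1\subset M'QE_0\cap aQE_0$, we have
\begin{align*}
\dim MQE_0&\le\dim M'QE_0+\dim QE_0-\dim QE_1\\
&\le\alpha(\dim M'E_0+\dim E_0-\dim E_1)=\alpha\dim ME_0.
\end{align*}
Taking powers of $Q$ for $M$, and using $\ND(\ell)$, we obtain
\[
\binom{s+\ell}{\ell}=\dim Q^\ell\le\dim Q^\ell E_0\le\alpha^\ell\dim E_0\le(m/u)^\ell u.
\]

For the last assertion, choose $s=o(e)$ with $m=o(s^\ell)$ to bound $\Delta_i(m)$ from below. Proposition \ref{examples}(b) bounds it from above.
\end{proof}

\begin{question}
What is the exact value of $\Delta_i(m)$ for $\ell\ge2$ and $e+1-i<m<N-1$? In particular, from which degree on does \eqref{main} hold for all $i$?
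\end{question}

By Proposition \ref{examples}(b) and Theorem \ref{thmA}(a), this degree lies between $N+\delta$ and $2N-1$. The two values coincide when $\ell=1$.

\end{document}
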